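\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The Dirichlet gap can be smaller than the Neumann gap]{The Dirichlet gap of a convex domain can be smaller than its Neumann gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smits conjectured in 1996 that the spectral gap of a convex domain increases with the Robin parameter, so that in particular the Dirichlet gap exceeds the Neumann gap. Using domains built from thin double cones, we disprove the monotonicity in every dimension $n\geq 2$ and the comparison of the two endpoints in every dimension $n \geq 4$. The infimum of the ratio of the Dirichlet gap to the Neumann gap is asymptotic to $3\pi^2/n^2$, and among collapsing domains we determine it exactly in each dimension. We also disprove Laugesen's conjecture that the second Robin eigenvalue of a convex domain is concave in the parameter.
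\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $\D \subset \R^n$ be a bounded convex domain, let $\alpha \in [0,\infty]$, and consider
\[
\begin{cases}
-\Delta u = \lambda u \quad &\text{on } \D,\\
\partial_\nu u + \alpha u = 0 \quad &\text{on } \partial\D .
\end{cases}
\]
As $\alpha$ runs from $0$ to $\infty$ the boundary condition passes from Neumann to Dirichlet, and each of the eigenvalues $\lambda_1(\D;\alpha) < \lambda_2(\D;\alpha) \leq \cdots$ increases. Under dilation they obey
\begin{equation}\label{eq:scale}
\lambda_j(s\D;\alpha) = s^{-2}\lambda_j(\D;s\alpha).
\end{equation}

We show that the spectral gap
\[\Lambda(\D;\alpha) = \lambda_2(\D;\alpha) - \lambda_1(\D;\alpha)\]
need not increase with them, and can even end below its starting value. This disproves a conjecture of Smits \cite[\S 4]{Smits}, which we give as formulated by Laugesen \cite[Conjecture A]{L}; see also \cite[Conjecture 3.2]{AK}.

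\begin{conj}[Gap monotonicity]\label{conj:Smits}
On every bounded convex domain $\D \subset \R^n$ the gap $\Lambda(\D;\alpha)$ is strictly increasing for $\alpha > 0$. In particular,
\begin{equation}\label{eq:ND}
\Lambda(\D;0) < \Lambda(\D;\infty).
\end{equation}
\end{conj}

Monotonicity holds for intervals and disks \cite{Smits} and for rectangular boxes \cite{L}. To describe what is known about (\ref{eq:ND}), let $\zeta_m$ be the first positive zero of the Bessel function $J_{m/2-1}$, so that $\zeta_m^2$ is the first Dirichlet eigenvalue of the unit ball in $\R^m$. Put
\[c_n = \frac{3\pi^2}{4\zeta_{n-1}^2}, \qquad \text{so that} \qquad c_2 = 3, \quad c_3 \approx 1.28, \quad c_4 = 3/4, \quad c_5 \approx 0.50.\]
This sequence decreases. For bounded convex $\D \subset \R^n$, Andrews and Clutterbuck \cite[Corollary 1.4]{AC} and Kr\"oger \cite[Theorem 1]{Kroger} proved, respectively,
\begin{equation}\label{eq:diam}
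\Lambda(\D;\infty) \geq \frac{3\pi^2}{\diam(\D)^2} \qquad \text{and} \qquad \Lambda(\D;0) \leq \frac{4\zeta_n^2}{\diam(\D)^2}.
\end{equation}
Hence $\Lambda(\D;\infty) \geq c_{n+1}\Lambda(\D;0)$. As Ashbaugh and Kielty point out \cite[\S 3]{AK}, this gives (\ref{eq:ND}) in the plane and leaves it undecided when $n \geq 3$.

Our examples start from double cones, which Kielty \cite{K} also used to produce small gaps for negative Robin parameters. For $n \geq 3$ we take the double cone in one dimension lower,
\[\D_\theta = \{(x,y) \in (-1,1) \times \R^{n-2} : |y| < \tan(\theta/2)(1-|x|)\} \subset \R^{n-1}, \qquad \theta \in (0,\pi/2],\]
and thicken it to a \emph{ridged plate}
\[\Pl_{\theta,\omega,\epsilon} = \{(x,y,z) : (x,y) \in \D_\theta, \ 0 < z < \epsilon h(y)\} \subset \R^n, \qquad h(y) = 1 - \frac{\epsilon^2\omega^2|y|^2}{2\pi^2}.\]
Here $\omega > 0$ and $0 < \epsilon < 1/\omega$. The plate is convex because $h$ is concave and positive on $\D_\theta$.

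\begin{theorem}[Small Dirichlet gap]\label{thm:main}
Let $n \geq 3$. For each $\theta$, $\omega$ and $\alpha \in [0,\infty)$,
\begin{equation}\label{eq:RobinLim}
\lim_{\epsilon \to 0} \Lambda(\Pl_{\theta,\omega,\epsilon};\alpha) = \Lambda(\D_\theta;\alpha),
\end{equation}
whereas for each $\theta$,
\begin{equation}\label{eq:DirLim}
\lim_{\omega \to \infty}\lim_{\epsilon \to 0} \Lambda(\Pl_{\theta,\omega,\epsilon};\infty) = \frac{3\pi^2}{4}.
\end{equation}
Moreover, with infima taken over all bounded convex domains $\D \subset \R^n$,
\begin{equation}\label{eq:inf}
c_{n+1} \leq \inf_\D \frac{\Lambda(\D;\infty)}{\Lambda(\D;0)} \leq c_n, \qquad \inf_\D \frac{\Lambda(\D;\infty)}{\Lambda(\D;\alpha)} = 0 \quad \text{for each } \alpha \in (0,\infty).
\end{equation}
In particular, inequality (\ref{eq:ND}) is false in every dimension $n \geq 4$.
\end{theorem}

Since $\zeta_n \sim n/2$, the first infimum is asymptotic to $3\pi^2/n^2$. Thus (\ref{eq:ND}) cannot be repaired by inserting a constant independent of the dimension.

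A second construction refutes monotonicity in the plane as well. It also refutes \cite[Conjecture C]{L}, which asserts that $\lambda_2(\D;\alpha)$ is concave for $\alpha > 0$ whenever $\D$ is convex.

\begin{theorem}[Decreasing gap]\label{thm:dec}
Let $n \geq 2$ and $0 < \alpha_1 < \alpha_2 < \infty$. There is a bounded convex domain $\D \subset \R^n$ such that $\Lambda(\D;\cdot)$ is strictly decreasing on $[\alpha_1,\alpha_2]$ and $\lambda_2(\D;\cdot)$ is not concave on $[\alpha_1,\alpha_2]$.
\end{theorem}

The domain is a double cone with unequal angles and one vertex cut off. When $n = 2$ it is a pentagon. Our last result says that no collapsing family improves on the ridged plates.

\begin{theorem}[Sharp constant for collapsing domains]\label{thm:sharp}
Let $n \geq 2$, and let $\D_k \subset \R^n$ be bounded convex domains whose ratio of inradius to diameter tends to zero. Then
\[\liminf_{k \to \infty} \frac{\Lambda(\D_k;\infty)}{\Lambda(\D_k;0)} \geq c_n,\]
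and equality holds for some such sequence.
\end{theorem}

Because $c_3 > 1$, it follows that (\ref{eq:ND}) holds in $\R^3$ whenever the ratio of inradius to diameter is below an absolute constant. We do not decide (\ref{eq:ND}) for the remaining three-dimensional domains.

Section 2 explains the examples informally and Section 3 reviews related work. Section 4 contains the lemmas on convergence of eigenvalues. Theorems \ref{thm:main}, \ref{thm:dec} and \ref{thm:sharp} are proved in Sections 5, 6 and 7, and Section 8 lists what remains open.

\section{\textbf{A heuristic for Theorems \ref{thm:main} and \ref{thm:dec}: concentration on part of the domain}}

On a thin convex domain the boundary condition can push the low eigenfunctions onto a small part of the domain. Both eigenvalues then diverge, and their difference is the gap of a model problem on that part. In \cite{K} a negative parameter pushes the eigenfunctions into the two vertices of a double cone. A positive parameter pushes them toward the thickest part instead, with a strength that depends on $\alpha$.

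On a plate of thickness $\epsilon h$, the lowest eigenvalue across the plate acts as a potential. It is about $2\alpha/(\epsilon h)$ for finite $\alpha$, and equals $\pi^2/(\epsilon h)^2$ for $\alpha = \infty$. So a variation of order $\epsilon^2$ in $h$ is felt only by the Dirichlet problem, where it produces the potential $\omega^2|y|^2$. For large $\omega$ the Dirichlet eigenfunctions concentrate along the axis, an interval of length $2$ with gap $3\pi^2/4$. The Neumann eigenfunctions spread over all of $\D_\theta$, whose gap is nearly $\zeta_{n-1}^2$. When $n = 4$ this number is $\pi^2$.

For Theorem \ref{thm:dec} we join a thin cone to a tube that tapers much more slowly, and take $\alpha$ small. The cone expels the eigenfunctions and so imposes a Dirichlet condition at one end of the tube. The flat end is almost Neumann, and the taper gives a linear potential proportional to $\alpha$. The ground state lies closer to the Neumann end than the second eigenfunction does, so this potential raises $\lambda_1$ faster than $\lambda_2$.

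\section{\textbf{Literature}}

Laugesen \cite{L} lists three conjectures about dependence on the Robin parameter: the gap increases, the ratio $\lambda_2/\lambda_1$ decreases, and $\lambda_2$ is concave. The second of these, posed for general Lipschitz domains, was recently disproved by Dai and Sun \cite{DS} with nonconvex dumbbells. The present paper disproves the other two, which are posed for convex domains. We borrow from \cite{DS} the use of concavity of $\lambda_1$ and $\lambda_1 + \lambda_2$ to pass from convergence of eigenvalues to convergence of their derivatives. That a linear potential lowers the gap of an interval with mixed boundary conditions was observed by Ashbaugh and Kielty \cite[\S 3]{AK}.

Thin double cones saturate Kr\"oger's bound in (\ref{eq:diam}). This was noted in \cite{Kroger} and proved in detail by Henrot and Michetti \cite{HM} and by Freitas and Kennedy \cite{FK}; for quantitative forms of the bound see Bucur, Gentile and Henrot \cite{BGH}. Reducing a thin Dirichlet problem to a Schr\"odinger operator is a standard technique, developed for example by Friedlander and Solomyak \cite{FS} and Borisov and Freitas \cite{BF}. We prove the cases we need.

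Besides (\ref{eq:diam}) we will quote two classical estimates. If $S \subset \R^n$ is a bounded convex domain with inradius $r(S)$, volume $|S|$ and surface area $|\partial S|$, then
\begin{equation}\label{eq:HP}
\frac{\pi}{2\,r(S)} \leq \sqrt{\lambda_1(S;\infty)} \leq \frac{\pi}{2}\frac{|\partial S|}{|S|}.
\end{equation}
The lower bound is due to Hersch \cite{Hersch} for $n = 2$ and to Protter \cite{Protter} in general. The upper bound is due to P\'olya \cite{Polya} for $n = 2$ and to Jo\'o and Stach\'o \cite{JS} in general; see also \cite{Brasco}.

\section{\textbf{Convergence of eigenvalues and the model problems}}

The first lemma is a version of the monotone convergence theorem for quadratic forms \cite{Simon}.

\begin{lemma}\label{lem:pen}
Let $V$ and $H$ be Hilbert spaces, with $V$ compactly embedded in $H$. Let $Q$ and $P$ be bounded nonnegative quadratic forms on $V$ such that $Q + \|\cdot\|_H^2$ is comparable to $\|\cdot\|_V^2$ and $N = \{v : P(v) = 0\}$ is infinite dimensional. Suppose a family of Rayleigh quotients on $V$ satisfies
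\[\mathcal{R}_T(v) = \frac{Q(v) + T P(v) + o(1)\|v\|_V^2}{(1 + o(1))\|v\|_H^2}, \quad \text{as } T \to \infty,\]
uniformly in $v$. Then the $j^{\text{th}}$ min-max value of $\mathcal{R}_T$ converges to the $j^{\text{th}}$ min-max value $\mu_j$ of $Q/\|\cdot\|_H^2$ on $N$.
\end{lemma}

\begin{proof}
The error terms change $1 + \mathcal{R}_T$ by a uniform factor $1 + o(1)$, so we may omit them. The $j^{\text{th}}$ value $\mu_j(T)$ then increases with $T$, and $\mu_j(T) \leq \mu_j$ since $N \subset V$. The first $j$ eigenvectors, chosen orthonormal in $H$, are bounded in $V$ and satisfy $P \leq \mu_j/T$. Along a sequence $T \to \infty$ they converge weakly in $V$ and strongly in $H$ to an orthonormal set. By weak lower semicontinuity, every $v$ in the span of this set satisfies $P(v) = 0$ and $Q(v) \leq \lim_T \mu_j(T)\|v\|_H^2$. Hence $\mu_j \leq \lim_T \mu_j(T)$.
\end{proof}

Next we solve the three model problems. Part (i) below is known \cite{Kroger,HM,FK}, as is the first inequality in part (iii) \cite{AK}.

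\begin{lemma}\label{lem:models}
In parts (i) and (ii) assume $n \geq 3$.

(i) $\Lambda(\D_\theta;0) \to \zeta_{n-1}^2$ as $\theta \to 0$.

(ii) Fix $\theta$, and let $e_j(\omega)$ be the Dirichlet eigenvalues of $-\Delta + \omega^2|y|^2$ on $\D_\theta$. Then for $j = 1,2$ we have $e_j(\omega) - (n-2)\omega \to j^2\pi^2/4$ as $\omega \to \infty$.

(iii) Let $E_j(t)$ be the eigenvalues of $-f'' + txf = Ef$ on $(0,1)$ with $f(0) = f'(1) = 0$. There is a $\tau > 0$ such that $(E_2 - E_1)' < 0$ and $E_2'' > 0$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Write $a = \tan(\theta/2)$.

\medskip
\noindent\textbf{Part (i):} Stretch $y$ by the factor $1/a$, and apply Lemma \ref{lem:pen} on $H^1(\D_{\pi/2})$ with $Q = \int|\nabla u|^2$, $P = \int|\nabla_y u|^2$ and $T = a^{-2} - 1$. The Neumann eigenvalues converge to those of
\[\int_{-1}^1 f'(x)^2(1-|x|)^{n-2}\,dx \bigg/ \int_{-1}^1 f(x)^2(1-|x|)^{n-2}\,dx.\]
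In the variable $\rho = 1 - |x|$, odd functions give the radial Dirichlet problem on the unit ball of $\R^{n-1}$, whose lowest eigenvalue is $\zeta_{n-1}^2$. Even functions give the radial Neumann problem. A nonconstant radial Neumann eigenfunction has a smaller ball as a nodal domain, so its eigenvalue exceeds $\zeta_{n-1}^2$. The first two limiting eigenvalues are therefore $0$ and $\zeta_{n-1}^2$.

\medskip
\noindent\textbf{Part (ii):} The double cone lies in the slab $(-1,1) \times \R^{n-2}$, on which the operator has eigenvalues $i^2\pi^2/4 + (n-2+2l)\omega$ for integers $i \geq 1$ and $l \geq 0$. Hence $e_j(\omega) \geq (n-2)\omega + j^2\pi^2/4$ for $j = 1,2$, once $2\omega \geq 3\pi^2/4$.

For the upper bound fix $\eta \in (0,1)$, and note that $\D_\theta$ contains $(-1+\eta,1-\eta) \times \{|y| < a\eta\}$. Let $\phi(y) = e^{-\omega|y|^2/2}$, and let $\chi$ be a fixed smooth cutoff supported in $\{|y| < a\eta\}$ that equals $1$ near the origin. Integration by parts gives
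\[\int \big(|\nabla(\chi\phi)|^2 + \omega^2|y|^2\chi^2\phi^2\big)\,dy = (n-2)\omega\int\chi^2\phi^2\,dy + \int|\nabla\chi|^2\phi^2\,dy,\]
and the last integral is exponentially small in $\omega$ relative to $\int\chi^2\phi^2\,dy$. Multiplying $\chi\phi$ by the Dirichlet eigenfunctions of $(-1+\eta,1-\eta)$ gives trial functions, from which
\[e_j(\omega) \leq (n-2)\omega + \frac{j^2\pi^2}{4(1-\eta)^2} + o(1).\]
Let $\omega \to \infty$ and then $\eta \to 0$.

\medskip
\noindent\textbf{Part (iii):} The eigenvalues are simple, and hence analytic in $t$. At $t = 0$ they are $E_j(0) = (j - \frac12)^2\pi^2$, with normalized eigenfunctions $f_j = \sqrt2\sin((j - \frac12)\pi x)$. Put
\[X_{ij} = \int_0^1 x f_i f_j\,dx = \int_0^1 x\big[\cos((i-j)\pi x) - \cos((i+j-1)\pi x)\big]\,dx.\]
The integral $\int_0^1 x\cos(l\pi x)\,dx$ equals $1/2$ for $l = 0$, equals $-2/(l\pi)^2$ for odd $l$, and vanishes for the other integers $l$. First order perturbation theory gives
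\[(E_2 - E_1)'(0) = X_{22} - X_{11} = \frac{2}{9\pi^2} - \frac{2}{\pi^2} < 0.\]
Also $|X_{12}| = |X_{32}| = 2/\pi^2$. For $i \geq 4$ we have $|X_{i2}| \leq 2/((i-2)\pi)^2$ and $E_i(0) - E_2(0) \geq 10\pi^2$. Since $\sum_{l \geq 2} l^{-4} < 1/10$, second order perturbation theory gives
\[E_2''(0) = 2\sum_{i \neq 2}\frac{X_{i2}^2}{E_2(0) - E_i(0)} \geq \frac{8}{\pi^6}\Big(\frac12 - \frac14 - \frac1{100}\Big) > 0.\]
Both inequalities persist for small $t$.
\end{proof}

The final lemma says that the diameter in the Andrews--Clutterbuck bound may be replaced, in the limit, by the diameter of the set on which the eigenfunctions concentrate.

\begin{lemma}\label{lem:loc}
Let $\D_k$ be convex domains contained in a fixed ball, with $\Lambda(\D_k;\infty) \to \gamma < \infty$. After passing to a subsequence, there is a nonempty compact set $M$, each point of which is a limit of points of $\D_k$, with the following properties.

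(i) $\gamma \diam(M)^2 \geq 3\pi^2$. In particular, $\diam(M) > 0$.

(ii) For each $p \in M$ and $s > 0$ there is a $C > 0$ such that
\[\lambda_1(\D_k \cap B(p,s);\infty) \leq \lambda_1(\D_k;\infty) + C, \quad \text{for all large } k.\]
\end{lemma}

\begin{proof}
Suppressing $k$, let $u_1,u_2$ be orthonormal Dirichlet eigenfunctions of $\D_k$ with eigenvalues $\lambda_1,\lambda_2$, extended by zero. Along a subsequence the measures $(u_1^2 + u_2^2)\,dV$ converge weakly to a measure of mass $2$. Let $M$ be its support. For smooth $\chi$, testing the equation for $u_i$ against $\chi^2u_j$ and symmetrizing in $i$ and $j$ yields the usual localization formula
\begin{equation}\label{eq:IMS}
\int\big(\nabla(\chi u_i)\cdot\nabla(\chi u_j) - \lambda_1\chi^2u_iu_j\big)\,dV = \int\Big[\Big(\frac{\lambda_i + \lambda_j}{2} - \lambda_1\Big)\chi^2 + |\nabla\chi|^2\Big]u_iu_j\,dV.
\end{equation}

\noindent\textbf{Part (i):} Let $U$ be the open $\eta$-neighborhood of the convex hull of $M$, and choose $\chi \in C_c^\infty(U)$ equal to $1$ near $M$. The functions $1 - \chi^2$ and $|\nabla\chi|^2$ vanish on $M$. So the matrix $(\int\chi^2u_iu_j\,dV)$ tends to the identity, and the matrix in (\ref{eq:IMS}) tends to $\operatorname{diag}(0,\gamma)$. Using $\chi u_1$ and $\chi u_2$ as trial functions we obtain $\lambda_2(\D_k \cap U;\infty) \leq \lambda_1 + \gamma + o(1)$. Domain monotonicity gives $\lambda_1(\D_k \cap U;\infty) \geq \lambda_1$. Since $\D_k \cap U$ is convex, (\ref{eq:diam}) implies
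\[\frac{3\pi^2}{(\diam(M) + 2\eta)^2} \leq \Lambda(\D_k \cap U;\infty) \leq \gamma + o(1).\]
Let $k \to \infty$ and then $\eta \to 0$.

\medskip
\noindent\textbf{Part (ii):} Choose $\chi \in C_c^\infty(B(p,s))$ with $\chi(p) = 1$. Because $p \in M$, there is a $c > 0$ such that for each large $k$ we have $\int\chi^2u_i^2\,dV \geq c$ for at least one $i \in \{1,2\}$. By (\ref{eq:IMS}), the Rayleigh quotient of this $\chi u_i$ is at most $\lambda_2 + \|\nabla\chi\|_\infty^2/c = \lambda_1 + O(1)$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}

We find the first two eigenvalues of $\Pl = \Pl_{\theta,\omega,\epsilon}$ up to an error $O(\epsilon)$, first for finite $\alpha$ and then for $\alpha = \infty$. Implied constants may depend on $n$, $\theta$, $\omega$ and $\alpha$, but not on $\epsilon$ or on the trial function.

\subsection{The Neumann and Robin gaps}
Let $0 \leq \alpha < \infty$. The map $(x,y,z) \mapsto (x,y,h(y)z)$ takes the product $\D_\theta \times (0,\epsilon)$ onto $\Pl$, and its Jacobian matrix is $I + O(\epsilon^2)$ uniformly. Each of the three integrals in the Rayleigh quotient
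\[\frac{\int|\nabla u|^2\,dV + \alpha\int u^2\,dS}{\int u^2\,dV}\]
is nonnegative and changes by a factor $1 + O(\epsilon^2)$ under this map. By the min-max principle the eigenvalues change by such a factor too.

On the product the variables separate. The first eigenvalue of $(0,\epsilon)$ is at most $2\alpha/\epsilon$, by the constant trial function, and the second is at least its Neumann value $\pi^2/\epsilon^2$. So for $j = 1,2$ and small $\epsilon$,
\begin{align*}
\lambda_j(\Pl;\alpha) &= (1 + O(\epsilon^2))\big[\lambda_1((0,\epsilon);\alpha) + \lambda_j(\D_\theta;\alpha)\big]\\
&= \lambda_1((0,\epsilon);\alpha) + \lambda_j(\D_\theta;\alpha) + O(\epsilon).
\end{align*}
Subtracting proves (\ref{eq:RobinLim}).

\subsection{The Dirichlet gap}
Now the eigenvalues have size $\epsilon^{-2}$, so a relative error $O(\epsilon^2)$ is too large. Write $u \in H_0^1(\Pl)$ as
\[u(x,y,z) = (\epsilon h)^{-1/2}v(x,y,s), \qquad s = \frac{z}{\epsilon h(y)}.\]
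The map $u \mapsto v$ is a bijection onto $H_0^1(\D_\theta \times (0,1))$ that preserves the $L^2$-norm $\|\cdot\|$. With $\nabla'$ denoting the gradient in $(x,y)$,
\[\int_\Pl|\nabla u|^2\,dV = \Big\|\nabla'v - \frac{\nabla'h}{h}\Big(s\,\partial_sv + \frac v2\Big)\Big\|^2 + \Big\|\frac{\partial_sv}{\epsilon h}\Big\|^2.\]
We compare this with $Q_\epsilon(v) = \|\nabla'v\|^2 + \|\partial_sv/(\epsilon h)\|^2$. We have $|\nabla'h|/h = O(\epsilon^2)$ and $\|v\| \leq \|\partial_sv\|/\pi$, and also $\|\partial_sv\| \leq \epsilon\,Q_\epsilon(v)^{1/2}$ because $h \leq 1$. Therefore
\begin{equation}\label{eq:cubic}
\Big|\int_\Pl|\nabla u|^2\,dV - Q_\epsilon(v)\Big| \leq C\epsilon^2\|\nabla'v\|\,\|\partial_sv\| + C\epsilon^4\|\partial_sv\|^2 = O(\epsilon^3)\,Q_\epsilon(v).
\end{equation}

Expanding $v$ in the functions $\sin(l\pi s)$ shows that $Q_\epsilon$ is the form of the direct sum, over $l \geq 1$, of the Dirichlet operators $-\Delta + l^2\pi^2/(\epsilon h)^2$ on $\D_\theta$. Those with $l \geq 2$ are bounded below by $4\pi^2/\epsilon^2$. For $l = 1$ the potential is
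\[\frac{\pi^2}{\epsilon^2h^2} = \frac{\pi^2}{\epsilon^2} + \omega^2|y|^2 + O(\epsilon^2).\]
So for small $\epsilon$ the first two eigenvalues come from $l = 1$, and (\ref{eq:cubic}) gives
\[\lambda_j(\Pl;\infty) = (1 + O(\epsilon^3))\Big[\frac{\pi^2}{\epsilon^2} + e_j(\omega) + O(\epsilon^2)\Big] = \frac{\pi^2}{\epsilon^2} + e_j(\omega) + O(\epsilon), \quad j = 1,2.\]
Hence $\Lambda(\Pl;\infty) \to e_2(\omega) - e_1(\omega)$ as $\epsilon \to 0$, and (\ref{eq:DirLim}) follows from Lemma \ref{lem:models}(ii).

\subsection{The two infima}
The lower bound $c_{n+1}$ in (\ref{eq:inf}) comes from (\ref{eq:diam}). By (\ref{eq:RobinLim}), (\ref{eq:DirLim}) and Lemma \ref{lem:models}(i),
\begin{equation}\label{eq:triple}
\lim_{\theta \to 0}\lim_{\omega \to \infty}\lim_{\epsilon \to 0}\frac{\Lambda(\Pl_{\theta,\omega,\epsilon};\infty)}{\Lambda(\Pl_{\theta,\omega,\epsilon};0)} = \frac{3\pi^2}{4\zeta_{n-1}^2} = c_n,
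\end{equation}
which proves the upper bound. For $n \geq 4$ we have $c_n \leq 3/4$, and so (\ref{eq:ND}) fails.

For the second infimum we first check that $\Lambda(\D_\theta;\infty) \to \infty$ as $\theta \to 0$. If not, Lemma \ref{lem:loc} applies along a sequence $\theta \to 0$. The set $M$ lies in $[-1,1] \times \{0\}$ and has positive diameter, so it contains a point $p = (x_0,0)$ with $\eta = |x_0|/4 > 0$. Let $a = \tan(\theta/2)$. On $\D_\theta \cap B(p,2\eta)$ we have $|y| < a(1 - 2\eta)$, while $\D_\theta$ contains $(-\eta,\eta) \times \{|y| < a(1-\eta)\}$. Thus
\[\lambda_1(\D_\theta \cap B(p,2\eta);\infty) - \lambda_1(\D_\theta;\infty) \geq \frac{\zeta_{n-2}^2}{a^2}\Big(\frac1{(1-2\eta)^2} - \frac1{(1-\eta)^2}\Big) - \frac{\pi^2}{4\eta^2} \to \infty,\]
contradicting Lemma \ref{lem:loc}(ii).

Given $K > 0$, fix $\theta$ with $\Lambda(\D_\theta;\infty) > K$. Robin eigenvalues tend to Dirichlet eigenvalues as the parameter grows, by Lemma \ref{lem:pen} with $P = \int u^2\,dS$. So $\Lambda(\D_\theta;\alpha_0) > K$ for some $\alpha_0 \in (0,\infty)$. Taking $\omega$ large and then $\epsilon$ small gives a plate with $\Lambda(\Pl;\infty) < 8$ and $\Lambda(\Pl;\alpha_0) > K$. By (\ref{eq:scale}), the domain $\D = (\alpha_0/\alpha)\Pl$ satisfies $\Lambda(\D;\infty)/\Lambda(\D;\alpha) < 8/K$. Since $K$ is arbitrary, the theorem is proved. \qed

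\section{\textbf{Proof of Theorem \ref{thm:dec}}}

For $0 \leq \delta < 1$ and $\epsilon > 0$ define the convex domain
\[\T_{\delta,\epsilon} = \{(x,y) \in (-1,1) \times \R^{n-1} : |y| < \epsilon h_\delta(x)\}, \qquad h_\delta(x) = \min\{1 + x,\ 1 - \delta x\}.\]
For $\delta > 0$ and $t > 0$ put
\[F_j^{\delta,\epsilon}(t) = \lambda_j\Big(\T_{\delta,\epsilon};\frac{t\epsilon}{(n-1)\delta}\Big) - \frac t\delta.\]
The first two steps below show that
\begin{equation}\label{eq:double}
\lim_{\delta \to 0}\lim_{\epsilon \to 0}F_j^{\delta,\epsilon}(t) = E_j(t), \quad \text{for each } t > 0,
\end{equation}
with $E_j$ as in Lemma \ref{lem:models}(iii). The third step deduces the theorem.

\medskip
\noindent\textbf{Step 1:} Fix $t$ and $\delta$. Stretch $y$ by the factor $1/\epsilon$ to obtain the fixed domain $\T_{\delta,1}$, and cancel $\epsilon^{n-1}$ from the Rayleigh quotient. The denominator becomes $\int u^2\,dV$ and the numerator becomes
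\begin{multline*}
\int_{\T_{\delta,1}}\big((\partial_xu)^2 + \epsilon^{-2}|\nabla_yu|^2\big)\,dV\\
+ \frac{t}{(n-1)\delta}\bigg[\int_{-1}^1\int_{|y| = h_\delta(x)}u^2\sqrt{1 + \epsilon^2h_\delta'(x)^2}\,d\sigma\,dx + \epsilon\int_{|y| < 1-\delta}u(1,y)^2\,dy\bigg].
\end{multline*}
Here $\sigma$ is surface measure on the sphere in $\R^{n-1}$, or counting measure if $n = 2$. By the trace theorem on $\T_{\delta,1}$, setting $\epsilon = 0$ inside the brackets causes an error $O(\epsilon)\|u\|_{H^1}^2$. Apply Lemma \ref{lem:pen} with $P = \int|\nabla_yu|^2\,dV$ and $T = \epsilon^{-2} - 1$. The null space $N$ consists of the functions $f(x)$, and the cross section at $x$ has surface to volume ratio $(n-1)/h_\delta(x)$. After subtracting $t/\delta$, we find that $\lim_{\epsilon \to 0}F_j^{\delta,\epsilon}(t)$ is the $j^{\text{th}}$ min-max value of
\begin{equation}\label{eq:1D}
\frac{\int_{-1}^1 (f')^2h_\delta^{n-1}\,dx + (t/\delta)\int_{-1}^1 f^2(1 - h_\delta)h_\delta^{n-2}\,dx}{\int_{-1}^1 f^2h_\delta^{n-1}\,dx}.
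\end{equation}

\medskip
\noindent\textbf{Step 2:} Since $(1-\delta)h_0 \leq h_\delta \leq h_0$, the trial space for (\ref{eq:1D}) does not depend on $\delta$. It is the closed subspace $V \subset H^1(\T_{0,1})$ of functions of $x$ alone, which embeds compactly in $H = L^2((-1,1);h_0^{n-1}dx)$. Note that $1 - h_\delta$ equals $|x|$ on $(-1,0)$ and $\delta x$ on $(0,1)$. So as $\delta \to 0$ the quotient (\ref{eq:1D}) has the form required in Lemma \ref{lem:pen}, with $T = t/\delta$ and
\[Q(f) = \int_{-1}^1(f')^2h_0^{n-1}\,dx + t\int_0^1xf^2\,dx, \qquad P(f) = \int_{-1}^0f^2\,|x|(1+x)^{n-2}\,dx.\]
The form $P$ is bounded on $V$ by the trace theorem on $\T_{0,1}$. Functions in $V$ are continuous at $x = 0$, and those in the null space of $P$ vanish on $(-1,0]$. This null space is therefore $\{f \in H^1(0,1) : f(0) = 0\}$, on which $Q$ has eigenvalues $E_j(t)$. This proves (\ref{eq:double}).

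\medskip
\noindent\textbf{Step 3:} By (\ref{eq:double}) and a diagonal argument there are $\delta_k,\epsilon_k \to 0$ such that $F_j^k = F_j^{\delta_k,\epsilon_k}$ converges to $E_j$ at every positive rational $t$, for $j = 1,2$. The functions $F_1^k$ and $F_1^k + F_2^k$ are concave. Indeed, $\lambda_1$ is the minimum of the Robin form over unit vectors, $\lambda_1 + \lambda_2$ is the minimum of its sum over orthonormal pairs, and the form is affine in the parameter.

Concave functions that converge on a dense subset of an open interval to a $C^1$ function converge locally uniformly, and so do their one-sided derivatives \cite[Theorems 10.8 and 24.5]{Rock}. Hence $F_j^k \to E_j$ uniformly, together with one-sided derivatives, on the interval $J = [\tau\alpha_1/\alpha_2,\tau]$. By Lemma \ref{lem:models}(iii), for large $k$ the Lipschitz function $F_2^k - F_1^k$ has negative one-sided derivatives throughout $J$, and the value of $F_2^k$ at the midpoint of $J$ is less than the average of its values at the endpoints.

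Fix such a $k$. On an interval of Robin parameters whose endpoints have ratio $\alpha_2/\alpha_1$, the gap of $\T_{\delta_k,\epsilon_k}$ is strictly decreasing and its second eigenvalue is not concave. By (\ref{eq:scale}), a dilation moves this interval to $[\alpha_1,\alpha_2]$. \qed

\section{\textbf{Proof of Theorem \ref{thm:sharp}}}

Lemma \ref{lem:loc} bounds the Dirichlet gap from below in terms of $\diam(M)$. We will bound the Neumann gap from above in terms of the same diameter. The main point is that Kr\"oger's constant drops from $\zeta_n$ to $\zeta_{n-1}$ when the trial functions are centered near $M$.

\subsection{A Neumann trial function}

\begin{lemma}\label{lem:trial}
Let $n \geq 2$ and $R > 0$. Suppose the bounded convex domain $\D \subset \R^n$ contains the ball $B(p,r)$, and put $\kappa = (2r/\pi)\sqrt{\lambda_1(\D;\infty)}$. Then there is a nonzero $f \in H^1(\D)$ that vanishes outside $B(p,R)$ and satisfies
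\[\frac{\int_\D|\nabla f|^2\,dV}{\int_\D f^2\,dV} \leq \frac{\zeta_{n-1}^2}{R^2} + C\big(|1 - \kappa| + r\big),\]
where $C$ depends only on $n$ and $R$.
\end{lemma}

\begin{proof}
Let $b = \zeta_{n-1}/R$ and $d = (n-3)/2$, and let $g(\rho) = \rho^{-d}J_d(b\rho)$ be the profile of the Dirichlet ground state of the ball of radius $R$ in $\R^{n-1}$. It is smooth and even, and
\[g'' + \frac{n-2}{\rho}g' + b^2g = 0, \qquad g(R) = 0.\]
We have $-g'/\rho = b\rho^{-d-1}J_{d+1}(b\rho)$, and the derivative of this function is $-b^2\rho^{-d-1}J_{d+2}(b\rho)$. The first positive zero of a Bessel function increases with the order, so $g$ and $-g'/\rho$ are both positive and strictly decreasing on $[0,R)$.

With $\rho = |x - p|$, define
\[f(x) = g(\rho) \quad \text{and} \quad w(x) = -g(\rho)g'(\rho)/\rho \quad \text{on } B(p,R),\]
and extend both by zero to Lipschitz functions on $\R^n$. Inside the ball, $\Delta f = -b^2g + g'/\rho$. Convexity gives $(x-p)\cdot\nu \geq r$ almost everywhere on $\partial\D$. So Green's formula on $\D \cap B(p,R)$ yields
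\begin{equation}\label{eq:Green}
\int_\D(|\nabla f|^2 - b^2f^2)\,dV = \int_\D w\,dV - \int_{\partial\D}w\,(x-p)\cdot\nu\,dS \leq \int_\D w\,dV - r\int_{\partial\D}w\,dS.
\end{equation}

Since $w$ is radially decreasing, for $0 < t < w(p)$ the set $S_t = \D \cap \{w > t\}$ is the intersection of $\D$ with a ball, and so it is convex. The upper bound in (\ref{eq:HP}) and the inequality $\lambda_1(S_t;\infty) \geq \lambda_1(\D;\infty)$ give
\[\kappa|S_t| \leq r|\partial S_t| \leq r\,\mathcal{H}^{n-1}(\partial\D \cap \{w \geq t\}) + r\,\mathcal{H}^{n-1}(\D \cap \{w = t\}).\]
Integrating in $t$ and using the coarea formula, we get
\[\kappa\int_\D w\,dV \leq r\int_{\partial\D}w\,dS + r\int_\D|\nabla w|\,dV.\]
Hence the right side of (\ref{eq:Green}) is at most
\[(1-\kappa)\int_\D w\,dV + r\int_\D|\nabla w|\,dV \leq C\big(|1-\kappa| + r\big)|\D \cap B(p,R)|.\]
Contraction toward $p$ by the factor $1/2$ maps $\D$ into itself, and so
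\[|\D \cap B(p,R)| \leq 2^n|\D \cap B(p,R/2)| \leq 2^ng(R/2)^{-2}\int_\D f^2\,dV.\]
The lemma follows.
\end{proof}

\subsection{Comparison of the two gaps}
The ratio of the gaps is invariant under translation and dilation, so we may assume the domains $\D_k$ have diameter $1$ and lie in a fixed ball. Then $\lambda_1(\D_k;\infty) \to \infty$ by the lower bound in (\ref{eq:HP}). Pass to a subsequence along which the ratio tends to its lower limit. We may suppose this limit is finite. The Neumann gaps are bounded by (\ref{eq:diam}), so the Dirichlet gaps are bounded as well, and along a further subsequence $\Lambda(\D_k;\infty) \to \gamma < \infty$.

Apply Lemma \ref{lem:loc}, and choose $p,q \in M$ with $|p - q| = \ell = \diam(M) > 0$. Then
\begin{equation}\label{eq:gammaLB}
\gamma \geq 3\pi^2/\ell^2.
\end{equation}
Fix $s \in (0,\ell/2)$. By Lemma \ref{lem:loc}(ii) and the lower bound in (\ref{eq:HP}), for large $k$ the convex sets $\D_k \cap B(p,s)$ and $\D_k \cap B(q,s)$ contain balls $B(p_k,r_k)$ and $B(q_k,r_k)$, respectively, where
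\[r_k = \frac{\pi}{2\sqrt{\lambda_1(\D_k;\infty) + C}}\]
and $C$ is independent of $k$. Thus $r_k \to 0$ and $\kappa_k = (2r_k/\pi)\sqrt{\lambda_1(\D_k;\infty)} \to 1$.

Use Lemma \ref{lem:trial} at $p_k$ and at $q_k$, with $R = \ell/2 - s$. The two trial functions have disjoint supports because $|p_k - q_k| > 2R$. Hence the min-max principle gives
\[\Lambda(\D_k;0) = \lambda_2(\D_k;0) \leq \frac{\zeta_{n-1}^2}{(\ell/2 - s)^2} + o(1).\]
Letting $k \to \infty$ and then $s \to 0$ shows $\limsup_k\Lambda(\D_k;0) \leq 4\zeta_{n-1}^2/\ell^2$. Together with (\ref{eq:gammaLB}), this proves the inequality in the theorem.

For $n \geq 3$, equality is attained by a sequence of ridged plates chosen according to (\ref{eq:triple}), since the inradius of a plate is at most $\epsilon/2$ and its diameter is at least $2$. For $n = 2$ it is attained by thin rectangles, whose ratio of gaps is exactly $3$. \qed

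\begin{remark}
Placing radial trial functions on two disjoint balls is the method of Cheng \cite{Cheng}. With the $n$-dimensional ground state as profile, one needs only the sign of the boundary term. In (\ref{eq:Green}) the profile is $(n-1)$-dimensional, and the size of the boundary term compensates for the missing dimension. The compensation is exact in the limit because the two bounds in (\ref{eq:HP}) carry the same constant $\pi/2$.
\end{remark}

\section{\textbf{Questions}}

Conjecture \ref{conj:Smits} fails in every dimension $n \geq 2$. Its consequence (\ref{eq:ND}) is true for $n = 2$ and false for $n \geq 4$, which leaves one case: \emph{does the Dirichlet gap exceed the Neumann gap on every bounded convex domain in $\R^3$?} Theorem \ref{thm:sharp} rules out thin counterexamples. On the other hand, (\ref{eq:inf}) shows that in $\R^3$ the inequality fails as soon as the Neumann gap is replaced by the Robin gap with any fixed positive parameter.

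More generally, \emph{is the first infimum in (\ref{eq:inf}) equal to $c_n$ for all $n \geq 3$?} By Theorem \ref{thm:sharp}, a smaller value could come only from domains that do not collapse. In the plane such domains do give a smaller value, since the ratio for the disk is about $2.63$ while $c_2 = 3$.

\end{document}
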